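\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
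\newcommand{\cm}{\mathrm{cm}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rdiag}{\R^{2d}_{\!\scriptscriptstyle\diagup}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\law}{law}

\title[The sharp range of the collision metric]{On the sharp range of the collision metric for the aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esposito, Gvalani, Schlichting, and Schmidtchen showed that the one-dimensional aggregation equation with cubic potential is a gradient flow of the kinetic energy for a collision metric. We determine the collision kernels $|v-v_*|^\gamma$ for which this structure exists. In every dimension, the collision cost is an extended metric exactly when $-3<\gamma\le1$, and its curves of maximal slope are then the weak solutions. For all other exponents the cost vanishes between any two compactly supported centred measures that are not Dirac masses. Weak solutions are stable exactly when $\gamma>-3$. This gives global measure solutions, with no defect term and for all data of finite energy, for the attractive potentials $\log|v|$ and $-|v|^{-s}$, $0<s<1$. The positive results also hold for the inelastic Boltzmann equation on the line and yield its quasi-elastic limit. The main tool is a family of nonlinear test functionals whose first variations are affine wherever the measure concentrates.
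\end{abstract}

\maketitle

\section{Introduction}

This work concerns the aggregation equation
\begin{equation}\label{eq:agg}
\partial_tf_t=\nabla\cdot(f_t\,\nabla W*f_t),\qquad \nabla W(v)=2\sigma(|v|)\,v,
\end{equation}
for a curve of probability measures $f_t$ on $\R^d$, $d\ge1$. The model collision kernel is $\sigma(r)=r^\gamma$, for which $W(v)=\frac{2}{\gamma+2}|v|^{\gamma+2}$, or $W(v)=2\log|v|$ if $\gamma=-2$. The case $d=\gamma=1$ is the granular media equation of \cite{BCP97}. The case $d=2$, $\gamma=-2$ is the Newtonian model of adhesion dynamics \cite{Pou02}.

For $d=\gamma=1$, Esposito, Gvalani, Schlichting, and Schmidtchen \cite{EGSS} constructed a transport metric for which \eqref{eq:agg} is the gradient flow of the kinetic energy. They identified weak solutions with curves of maximal slope and proved stability and existence \cite[Theorems 3.6, 3.8, 3.9]{EGSS}. They left three questions open: higher dimensions, more general and singular kernels, and a rigorous link with the inelastic Boltzmann equation. We answer these questions and show that the resulting range of kernels is optimal.

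For singular kernels the existence of solutions is itself at issue. The $2$-Wasserstein theory \cite{AGS08,CDFLS11} gives global measure solutions for semiconvex potentials, which corresponds to $\gamma\ge-1$. For more singular potentials there is a local theory in $L^p$ \cite{BLR11}. Solutions have been continued past blow-up for radially decreasing data when $\gamma>-d$, and for radial data when $\gamma=-d$ \cite{BGL12}. For general data and $d=2$, $\gamma=-2$, Poupaud \cite{Pou02} obtained global solutions of an equation containing an additional defect measure, which records concentration on the diagonal $v=v_*$. We are not aware of an existence result for general measure data without such a term when $\gamma\le-2$.

Metrics of the type used here go back to \cite{DNS09}. They were adapted to the elastic Boltzmann equation in \cite{Erb} and to the Landau equation in \cite{CDDW}, and these two structures were linked in \cite{CDW} by the method of Sandier and Serfaty \cite{SS04}. For the one-dimensional inelastic Boltzmann equation, measure solutions with hard kernels are studied in \cite{ABCL18}, and the quasi-elastic limit is discussed in \cite{BCP97,Tos00}. Its gradient structure was proposed formally in \cite{EGSS}.

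After fixing notation in Section~\ref{ss:notation}, we write the Boltzmann and aggregation equations as one family in Section~\ref{ss:family}. Section~\ref{ss:formal} describes their gradient structure and the difficulty caused by singular kernels. The results are stated in Section~\ref{ss:results}.

\subsection{Notation and preliminaries}\label{ss:notation}
We write $\Rdiag=\{(v,v_*)\in\R^d\times\R^d:v\ne v_*\}$ and $z=v_*-v$. Double integrals in $(v,v_*)$ are always taken over $\Rdiag$. The set $\cP_p^\cm$ consists of the probability measures $f$ on $\R^d$ with zero mean and $m_p(f)=\int|v|^p\dd f<\infty$, and $d_p$ is the $p$-Wasserstein distance. For a unit vector $\theta$, the image of $f$ under $v\mapsto\theta\cdot v$ is denoted by $f^\theta$. We let $\cT$ be the space of $\varphi\in C^1(\R^d)$ with $\nabla\varphi$ bounded and Lipschitz.

A \emph{kernel} is a continuous function $\sigma:(0,\infty)\to(0,\infty)$. It defines the measure and the functionals
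\[
\mu_f=\sigma(|z|)\,f\otimes f\ \text{ on }\Rdiag,\qquad
\cE(f)=\frac12\int|v|^2\dd f,\qquad \cD(f)=\iint|z|^2\dd\mu_f .
\]
These functionals are the kinetic energy and the dissipation. We use two hypotheses.
\begin{itemize}[leftmargin=3.5em]
\item[$(H_0)$] There is a non-increasing function $\bar\sigma$ with $\sigma\le\bar\sigma$ on $(0,1]$ and
\[
\omega(\delta):=\int_0^\delta r^2\bar\sigma(r)\dd r<\infty\qquad\text{for }0<\delta\le1.
\]
\item[$(H_\infty)$] $\sup_{r\ge1}\sigma(r)/r<\infty$.
\end{itemize}
For $\sigma(r)=r^\gamma$ they mean $\gamma>-3$ and $\gamma\le1$, respectively.

\subsection{The inelastic Boltzmann equation and the aggregation equation}\label{ss:family}
Let $e\in[0,1]$ be the coefficient of restitution and put $\alpha=(1-e)/2$. A collision sends $(v,v_*)$ to $v'=v_*-\alpha z$ and $v_*'=v+\alpha z$. We define
\begin{equation}\label{eq:grad}
\tn_e\varphi(v,v_*)=\frac1{1-\alpha}\int_0^1\big[\nabla\varphi(v_*-\alpha\tau z)-\nabla\varphi(v+\alpha\tau z)\big]\dd\tau
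\end{equation}
and consider the equation
\begin{equation}\label{eq:family}
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd f_t=-\iint z\cdot\tn_e\varphi\dd\mu_{f_t}.
\end{equation}
For $e=1$, the operator $\tn_1\varphi=\nabla\varphi(v_*)-\nabla\varphi(v)$ is the nonlocal-local gradient of \cite{EGSS}, and \eqref{eq:family} is the symmetrised weak form of \eqref{eq:agg}. For $e<1$, equation \eqref{eq:family} reads
\begin{equation}\label{eq:boltz}
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd f_t=\frac4{1-e^2}\iint\big[\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)\big]\dd\mu_{f_t}.
\end{equation}
If $d=1$, this is the inelastic Boltzmann equation of \cite{EGSS} with time accelerated by the factor $8/(1-e^2)$, and $\frac{1-e^2}4\tn_e$ is the nonlocal gradient introduced there. If $d\ge2$, it describes head-on collisions.

\subsection{The gradient structure and the diagonal}\label{ss:formal}
Since $\tn_e(|v|^2/2)=z$, equation \eqref{eq:family} is formally the steepest descent of $\cE$ among curves that satisfy
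\[
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd f_t=\iint\tn_e\varphi\cdot u_t\dd\mu_{f_t},
\]
when the squared speed is measured by the action density $\cA(f,u)=\iint|u|^2\dd\mu_f$. Minimising the action between two measures gives the collision cost $d_\cA$.

To control such curves one has to bound $\iint|\tn_e\varphi|^2\dd\mu_f$. For smooth $\varphi$ the integrand behaves like $|z|^{\gamma+2}$ near the diagonal. It is discontinuous for $\gamma=-2$ and unbounded for $\gamma<-2$, so estimates with fixed test functions stop at $\gamma=-2$. We use test functions that depend on $f$ and have constant gradient on the slabs where $f^\theta$ is concentrated. Only a proportion $O(r)$ of all pairs then contributes at distance at most $r$, which gains one power of $r$. These test functions are first variations of a functional of $f$, so their dependence on time produces no error term.

\subsection{Outline and results}\label{ss:results}
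For power kernels our results are as follows. Weak solutions are defined in Definition~\ref{def:weak}, and their initial data have finite kinetic energy.

\begin{thm}[The sharp range]\label{thm:main}
Let $d\ge1$ and $\sigma(r)=r^\gamma$ with $\gamma\in\R$. In \textup{(a)} and \textup{(b)} let $e=1$.
\begin{enumerate}
\item The cost $d_\cA$ is an extended metric on $\cP_1^\cm$ if and only if $-3<\gamma\le1$. In this range $\cD^{1/2}$ is a strong upper gradient for $\cE$, and the curves of maximal slope are exactly the weak solutions of \eqref{eq:agg}. For every other $\gamma$, the cost vanishes between any two compactly supported measures in $\cP_1^\cm\setminus\{\delta_0\}$.
\item If $\gamma>-3$, every $f_0\in\cP_2^\cm$ is the initial datum of a global weak solution. Moreover, every sequence of weak solutions whose data converge in $d_2$ has a subsequence converging in $d_2$, at every time, to a weak solution. This stability fails for every $\gamma\le-3$.
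\item The assertions of \textup{(a)} for $-3<\gamma\le1$ and of \textup{(b)} for $\gamma>-3$ also hold for \eqref{eq:boltz}, for every $e\in[0,1)$. If $\gamma>-3$ and $e\to1$, weak solutions of \eqref{eq:boltz} with $d_2$-convergent data converge along a subsequence to a weak solution of \eqref{eq:agg}.
\end{enumerate}
\end{thm}

Thus the hard-sphere exponent $\gamma=1$ of \cite{EGSS} is an endpoint, and neither endpoint depends on the dimension. The positive results are proved for general kernels: stability and existence need only $(H_0)$, and the metric statements need $(H_0)$ and $(H_\infty)$. Stability also allows the kernel to vary. In particular, no diagonal defect measure appears in the limit of regularised equations (Corollary~\ref{cor:limit}).

Section~\ref{sec:metric} constructs the adapted test functions and the metric. Section~\ref{sec:flow} contains the characterisation of weak solutions, their stability and their existence. The negative assertions are proved in Section~\ref{sec:sharp}. We make no claim about uniqueness of solutions or existence of geodesics, and we leave open the existence of solutions for general data when $\gamma\le-3$.

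\section{The continuity equation and the collision metric for singular kernels}\label{sec:metric}

Throughout Sections~\ref{sec:metric} and~\ref{sec:flow}, $e\in[0,1]$ is arbitrary.

\subsection{The continuity equation}
The following properties are read off from \eqref{eq:grad}, using $\int_0^1(1-2\alpha\tau)\dd\tau=1-\alpha$ and $0\le\alpha\le\frac12$.
\begin{itemize}[leftmargin=3em]
\item[(G1)] $|\tn_e\varphi|\le\min\{\Lip(\nabla\varphi)|z|,\,4\|\nabla\varphi\|_\infty\}$.
\item[(G2)] If $\nabla\varphi$ is constant on the segment $[v,v_*]$, then $\tn_e\varphi(v,v_*)=0$. If it is the identity there, then $\tn_e\varphi(v,v_*)=z$.
\item[(G3)] If $\varphi$ is convex, then $z\cdot\tn_e\varphi\ge0$.
\item[(G4)] $|\tn_e\varphi-\tn_{e'}\varphi|\le C\Lip(\nabla\varphi)\,|e-e'|\,|z|$.
\end{itemize}

\begin{defn}[Continuity equation]\label{def:CE}
Let $(f_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures with $f_0\in\cP_1^\cm$, and let $u:[0,T]\times\Rdiag\to\R^d$ be Borel. We write $(f,u)\in\CE_T$ if
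\begin{equation}\label{eq:int}
\int_0^T\!\!\iint(|z|\wedge1)\,|u_t|\dd\mu_{f_t}\dd t<\infty
\end{equation}
and if, for all $\varphi\in C_c^\infty(\R^d)$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:CE}
\int\varphi\dd(f_t-f_s)=\int_s^t\!\!\iint\tn_e\varphi\cdot u_r\dd\mu_{f_r}\dd r .
\end{equation}
\end{defn}

The flux of \cite{EGSS} is $U_t=u_t\,f_t\otimes f_t$. We do not require it to be a finite measure, and the weight $|z|\wedge1$ in \eqref{eq:int} allows for singular kernels.

\begin{lem}[Classes of test functions]\label{lem:test}
\leavevmode
\begin{enumerate}
\item If $(f,u)\in\CE_T$, then \eqref{eq:CE} holds for all $\varphi\in\cT$, and $f$ is a $d_1$-continuous curve in $\cP_1^\cm$.
\item Let $(f_t)$ be a Borel curve of probability measures with $f_0\in\cP_1^\cm$. If \eqref{eq:int} holds, and \eqref{eq:CE} holds for all $\varphi(v)=\phi(\theta\cdot v)$ with $\phi\in C_c^\infty(\R)$ and $|\theta|=1$, then $(f,u)\in\CE_T$.
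\end{enumerate}
\end{lem}

\begin{proof}
(a) Mollify $\varphi\in\cT$ at scale $1/k$ and cut it off at scale $k$. The resulting functions $\varphi_k$ have uniformly bounded and uniformly Lipschitz gradients, satisfy $|\varphi_k|\le C(1+|v|)$, and converge to $\varphi$ in $C^1_{\rm loc}$. By (G1) and \eqref{eq:int}, the right-hand side of \eqref{eq:CE} converges. For $\varphi=(1+|v|^2)^{1/2}$, Fatou's lemma gives $m_1(f_t)<\infty$. Hence the left-hand side converges for every $\varphi\in\cT$. Linear functions show that the mean is conserved. The function $(1+|v|^2)^{1/2}$ has a continuous integral along the curve, which gives continuity in $d_1$.

(b) Cutting off in one variable extends \eqref{eq:CE} to $\varphi(v)=\exp(ip\cdot v)$, $p\in\R^d$. For these functions $|\tn_e\varphi|\le C(1+|p|^2)(|z|\wedge1)$. Fourier inversion and Fubini's theorem give \eqref{eq:CE} for $\varphi\in C_c^\infty(\R^d)$. This identity implies narrow continuity, since all $f_t$ have mass one.
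\end{proof}

\subsection{Test functions adapted to a measure}
The construction uses sup-convolutions and contact points, which are standard in the theory of viscosity solutions \cite{CC95}. Modifying a function where a maximal function is large is the idea behind Lipschitz truncation \cite{AF84}.

Let $\lambda\ge1$ and let $g$ be a probability measure on $\R$ with finite first moment. Set
\[
F_g(b)=\int(b-x)_+\dd g(x),\qquad M_g(y)=\max_{b\in\R}\Big\{F_g(b)-\frac\lambda2(b-y)^2\Big\}.
\]
The function $F_g$ is convex, non-decreasing and $1$-Lipschitz, and its right derivative is the distribution function of $g$. In particular,
\begin{equation}\label{eq:MF}
0\le M_g-F_g\le\frac1{2\lambda}.
\end{equation}
Let $b_g(y)$ be the smallest maximiser in the definition of $M_g(y)$, and put
\[
\xi_g(x)=\sup\{y:b_g(y)\le x\}.
\]

\begin{lem}[Collapsing the concentrated intervals]\label{lem:xi}
The map $\xi_g$ is non-decreasing and $1$-Lipschitz, and $|\xi_g(x)-x|\le1/\lambda$. It has the following further properties.
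\begin{enumerate}
\item We have $b_g(y)<x$ if $y<\xi_g(x)$, and $b_g(y)>x$ if $y>\xi_g(x)$.
\item If $\xi_g(x)\ne\xi_g(x')$, there is a point $b$ between $x$ and $x'$ such that $g([b-r,b+r])\le4\lambda r$ for all $r>0$.
\item If $g_n\to g$ in $d_1$, then $\xi_{g_n}\to\xi_g$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be a maximiser for $y$. The convex function $F_g$ is touched from above at $b$ by a parabola. It is therefore differentiable there, with $F_g'(b)=\lambda(b-y)$, and so $y\le b\le y+1/\lambda$. This gives the bound on $\xi_g(x)-x$. Comparing $b$ with $b\pm2r$, we find
\begin{equation}\label{eq:contact}
\begin{split}
r\,g([b-r,b+r])&\le\int(2r-|x-b|)_+\dd g(x)\\
&=F_g(b+2r)+F_g(b-2r)-2F_g(b)\le4\lambda r^2 .
\end{split}
\end{equation}
Let $b'$ be a maximiser for $y'>y$. Adding the two optimality inequalities gives $b'\ge b$. Then $F_g'(b')\ge F_g'(b)$, that is,
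\begin{equation}\label{eq:expand}
b'-b\ge y'-y .
\end{equation}
Thus $b_g$ is strictly increasing, which proves (a), and the maximiser is unique for all but countably many $y$. The monotonicity of $\xi_g$ is clear. If $\xi_g(x)<y<y'<\xi_g(x')$, then $x<b_g(y)<b_g(y')<x'$. By \eqref{eq:expand} this gives the Lipschitz bound, and by \eqref{eq:contact} it gives (b).

In (c) we have $F_{g_n}\to F_g$ uniformly. Hence $b_{g_n}(y)\to b_g(y)$ whenever the maximiser for $g$ and $y$ is unique. Choose two such points with $y<\xi_g(x)<y'$. For large $n$ we have $b_{g_n}(y)<x<b_{g_n}(y')$, so $y\le\xi_{g_n}(x)\le y'$.
\end{proof}

Now fix a unit vector $\theta$ and a compactly supported $\chi\in L^\infty(\R)$. Define
\begin{equation}\label{eq:ridge}
\phi(x)=\int\chi(y)(y-x)_+\dd y,\qquad\varphi(v)=\phi(\theta\cdot v).
\end{equation}
Then $\phi'(x)=-\int_x^\infty\chi$ and $\int\varphi\dd f=\int\chi F_{f^\theta}\dd y$. Every $\phi\in C_c^\infty(\R)$ has this form, with $\chi=\phi''$. We replace the linear functional $f\mapsto\int\varphi\dd f$ and its first variation $\varphi$ by
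\[
\cF(f)=\int\chi(y)M_{f^\theta}(y)\dd y,\qquad
\Psi_f(v)=\int\chi(y)\big(b_{f^\theta}(y)-\theta\cdot v\big)_+\dd y .
\]

\begin{prop}[Nonlinear test functionals]\label{prop:key}
For $f\in\cP_1^\cm$ we have $\Psi_f\in\cT$. The following statements hold with a constant $C$ depending only on $\chi$.
\begin{enumerate}
\item $|\cF(f)-\int\varphi\dd f|+\|\nabla\Psi_f-\nabla\varphi\|_\infty\le C/\lambda$, and $|\tn_e\Psi_f|\le C(|z|\wedge1)$.
\item Under $(H_0)$, for all $0<\delta\le1$,
\[
\iint_{|z|\le\delta}|\tn_e\Psi_f|^2\dd\mu_f\le C\lambda\,\omega(\delta).
\]
\item For every $(f,u)\in\CE_T$ and $0\le s\le t\le T$,
\[
\cF(f_t)-\cF(f_s)=\int_s^t\!\!\iint\tn_e\Psi_{f_r}\cdot u_r\dd\mu_{f_r}\dd r .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $g=f^\theta$. By Lemma~\ref{lem:xi}(a),
\begin{equation}\label{eq:gradPsi}
\nabla\Psi_f(v)=\theta\,\phi'\big(\xi_g(\theta\cdot v)\big).
\end{equation}
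This field is bounded by $\|\chi\|_1$ and has Lipschitz constant at most $\|\chi\|_\infty$. Statement (a) follows from \eqref{eq:MF}, Lemma~\ref{lem:xi} and (G1).

(b) Let $S_r$ be the set of pairs with $|z|\le r$ and $\tn_e\Psi_f\ne0$. Fix $v$, and suppose that $(v,v_*)\in S_r$ for some $v_*$. By (G2), \eqref{eq:gradPsi} and the monotonicity of $\xi_g$, we have $\xi_g(\theta\cdot v)\ne\xi_g(\theta\cdot v_*)$. Lemma~\ref{lem:xi}(b) gives a point $b$ with $|b-\theta\cdot v|\le r$ and $g([b-2r,b+2r])\le8\lambda r$. Hence the closed ball of radius $r$ around $v$ has $f$-measure at most $8\lambda r$. Integrating in $v$, we obtain
\[
(f\otimes f)(S_r)\le8\lambda r .
\]
Put $r_k=2^{-k}\delta$. Summing over the shells $r_{k+1}<|z|\le r_k$ yields
\[
\iint_{|z|\le\delta}|\tn_e\Psi_f|^2\dd\mu_f\le C\lambda\sum_{k\ge0}r_k^3\,\bar\sigma(r_{k+1})
\le C\lambda\sum_{k\ge0}\int_{r_{k+2}}^{r_{k+1}}r^2\bar\sigma(r)\dd r\le C\lambda\,\omega(\delta).
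\]

(c) Both sides are linear in $\chi$, so we may assume $\chi\ge0$. Let $\tilde f\in\cP_1^\cm$ and $\tilde g=\tilde f^\theta$. Using $b_g(y)$ as a competitor for $\tilde g$ gives $M_{\tilde g}(y)-M_g(y)\ge(F_{\tilde g}-F_g)(b_g(y))$. We integrate against $\chi$ and then exchange the roles of the two measures, to get
\[
\int\Psi_f\dd(\tilde f-f)\le\cF(\tilde f)-\cF(f)\le\int\Psi_{\tilde f}\dd(\tilde f-f).
\]
Apply this to consecutive points of a partition of $[s,t]$ and use Lemma~\ref{lem:test}(a). The difference $\cF(f_t)-\cF(f_s)$ then lies between the two integrals
\[
\int_s^t\!\!\iint\tn_e\Psi_{f_{\pi(r)}}\cdot u_r\dd\mu_{f_r}\dd r,
\]
where $\pi(r)$ is the left, respectively the right, endpoint of the interval containing $r$. As the mesh tends to zero, $f_{\pi(r)}\to f_r$ in $d_1$. By Lemma~\ref{lem:xi}(c) and \eqref{eq:gradPsi}, the integrands converge pointwise. They are dominated by $C(|z|\wedge1)|u_r|$, and the claim follows.
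\end{proof}

Under $(H_0)$, Proposition~\ref{prop:key} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Fbound}
|\cF(f_t)-\cF(f_s)|\le C\int_s^t\cA(f_r,u_r)^{1/2}\big(\lambda+\mu_{f_r}(|z|>1)\big)^{1/2}\dd r
\end{equation}
for every $(f,u)\in\CE_T$, where $C$ depends only on $\chi$ and $\bar\sigma$.

\subsection{Limits of curves of finite action}
We say that $(\sigma_n,e_n)\to(\sigma,e)$ \emph{admissibly} if $e_n\to e$, the kernels $\sigma_n$ converge to the kernel $\sigma$ locally uniformly on $(0,\infty)$, and all $\sigma_n$ satisfy $(H_0)$ with the same $\bar\sigma$. An index $n$ marks the objects built from $(\sigma_n,e_n)$. For curves $f^n$ and $f$ we write
\[
\dd\fm^n=\dd\mu^n_{f^n_t}\dd t,\qquad\dd\fm=\dd\mu_{f_t}\dd t\qquad\text{on }[0,T]\times\Rdiag .
\]

\begin{prop}[No flux is lost on the diagonal]\label{prop:closure}
Let $(\sigma_n,e_n)\to(\sigma,e)$ admissibly, and let $(f^n,u^n)\in\CE^n_T$. Assume that
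\begin{enumerate}[label=\textup{(\roman*)}]
\item $A:=\liminf_n\int_0^T\cA_n(f^n_t,u^n_t)\dd t<\infty$;
\item $f^n_t\to f_t$ narrowly for every $t$, with $f_0\in\cP_1^\cm$ and $\int_0^T\cD(f_t)\dd t<\infty$;
\item $\lim_{R\to\infty}\limsup_n\fm^n(|z|\ge R)=0$.
\end{enumerate}
Then there is $u$ such that $(f,u)\in\CE_T$ and $\int_0^T\cA(f_t,u_t)\dd t\le A$.
\end{prop}

\begin{proof}
We pass to a subsequence along which the limit in (i) exists.

\smallskip\noindent\emph{Step 1: the limit flux.}
Let $\cZ$ be the span of the fields $\one_J(t)\beta(v,v_*)$, where $J$ is an interval and $\beta$ is bounded, continuous and supported in a strip $\{1/R\le|z|\le R\}$. This space is dense in $L^2(\fm;\R^d)$. By (ii) and the convergence of the kernels,
\begin{equation}\label{eq:strip}
\int|\zeta|^2\dd\fm^n\to\int|\zeta|^2\dd\fm\qquad\text{for all }\zeta\in\cZ .
\end{equation}
The linear forms $\ell_n(\zeta)=\int\zeta\cdot u^n\dd\fm^n$ therefore satisfy $\limsup_n|\ell_n(\zeta)|\le A^{1/2}\|\zeta\|_{L^2(\fm)}$. A subsequence converges on a countable dense subset of $\cZ$, and by this bound it converges on all of $\cZ$. The limit is $\zeta\mapsto\int\zeta\cdot u\dd\fm$ for some $u$ with $\|u\|^2_{L^2(\fm)}\le A$. By (ii) we have $\int|z||u|\dd\fm<\infty$, so \eqref{eq:int} holds.

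\smallskip\noindent\emph{Step 2: the equation.}
Fix $s<t$ and $\varphi(v)=\phi(\theta\cdot v)$ with $\phi\in C_c^\infty(\R)$. Let $0<\delta<\eta<1$ and $\lambda\ge1$. Choose a continuous function $\kappa=\kappa(|z|)$ with values in $[0,1]$, equal to one on $[\eta,1/\eta]$ and supported in $[\eta/2,2/\eta]$. We apply Proposition~\ref{prop:key}(c) to $(f^n,u^n)$, with $\chi=\phi''$ and $\Psi^n=\Psi_{f^n_r}$, and we split
\[
\tn_{e_n}\Psi^n=\kappa\,\tn_{e_n}\varphi+\kappa\,\tn_{e_n}(\Psi^n-\varphi)+(1-\kappa)\,\tn_{e_n}\Psi^n .
\]
The integral of the first term against $u^n\fm^n$ converges, by Step 1 and (G4). The second term is bounded by $C/\lambda$ and supported in a fixed strip. It contributes at most $C_\eta/\lambda$, where $C_\eta$ does not depend on $n$, $\lambda$ or $\delta$. For the third term, Proposition~\ref{prop:key}(a) and (b) give
\[
\int|(1-\kappa)\tn_{e_n}\Psi^n|^2\dd\fm^n\le C\Big(\lambda\,\omega(\delta)+\int_{\delta\le|z|\le\eta}|z|^2\dd\fm^n+\fm^n(|z|\ge1/\eta)\Big).
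\]
By \eqref{eq:strip}, the upper limit of the middle integral is at most $\int_{|z|\le2\eta}|z|^2\dd\fm$. We replace $\cF$ by the integral of $\varphi$, at the cost of $C/\lambda$, and let $n\to\infty$. This gives
\begin{multline*}
\Big|\int\varphi\dd(f_t-f_s)-\int_s^t\!\!\iint\kappa\,\tn_e\varphi\cdot u_r\dd\mu_{f_r}\dd r\Big|\\
\le\frac{C_\eta}\lambda+C\Big(\lambda\,\omega(\delta)+\int_{|z|\le2\eta}|z|^2\dd\fm+\limsup_n\fm^n(|z|\ge1/\eta)\Big)^{1/2}.
\end{multline*}
Now let $\delta\to0$, then $\lambda\to\infty$, and finally $\eta\to0$. The right-hand side tends to zero by (ii) and (iii), since $\fm$ does not charge the diagonal. Dominated convergence removes $\kappa$ on the left, and Lemma~\ref{lem:test}(b) completes the proof.
\end{proof}

\subsection{The collision metric}

\begin{defn}[Collision cost]
For $\nu_0,\nu_1\in\cP_1^\cm$, let
\[
d_\cA(\nu_0,\nu_1)^2=\inf\Big\{\int_0^1\cA(f_t,u_t)\dd t:(f,u)\in\CE_1,\ f_0=\nu_0,\ f_1=\nu_1\Big\}.
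\]
\end{defn}

Solutions of the continuity equation can be reversed, concatenated and reparametrised. As in \cite{DNS09}, the change of time $t\mapsto\int_0^t(\eps+\cA^{1/2})\dd r$ with $\eps\to0$ shows that $d_\cA$ is also the infimum of the lengths $\int_0^T\cA(f_t,u_t)^{1/2}\dd t$. For every kernel, $d_\cA$ is therefore symmetric and satisfies the triangle inequality. It remains to decide whether it separates points.

\begin{thm}[Non-degeneracy]\label{thm:metric}
Assume $(H_0)$ and $(H_\infty)$. Then $d_\cA$ is an extended metric on $\cP_1^\cm$, and convergence in $d_\cA$ implies convergence in $d_1$. Moreover,
\begin{equation}\label{eq:m1}
m_1(\nu_1)\le C\big(1+m_1(\nu_0)+d_\cA(\nu_0,\nu_1)^2\big).
\end{equation}
\end{thm}

\begin{proof}
By $(H_\infty)$ we have $\mu_f(|z|>1)\le Cm_1(f)$. Let $\cF_i$ be the functional with $\lambda=1$, $\chi=\one_{[0,1]}$ and $\theta$ the $i$-th coordinate vector. For centred $f$ we have $F_{f^\theta}(0)=\frac12\int|v_i|\dd f$, so
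\[
0\le\cF_i(f)-\frac12\int|v_i|\dd f\le\frac32 .
\]
Thus $\cN=1+\sum_i\cF_i$ is comparable to $1+m_1$. Along a curve of finite length, \eqref{eq:Fbound} gives $|\frac{\mathrm d}{\mathrm dt}\cN(f_t)^{1/2}|\le C\cA(f_t,u_t)^{1/2}$. This proves \eqref{eq:m1}.

Suppose that $d_\cA(\nu_n,\nu)\to0$. By \eqref{eq:m1}, first moments are uniformly bounded along almost minimising curves from $\nu$ to $\nu_n$. For $\varphi$ as in \eqref{eq:ridge}, estimate \eqref{eq:Fbound} and Proposition~\ref{prop:key}(a) give $\limsup_n|\int\varphi\dd(\nu_n-\nu)|\le C/\lambda$ for every $\lambda$. Hence $\int\chi F_{\nu_n^\theta}\dd y\to\int\chi F_{\nu^\theta}\dd y$ for all $\chi$ and $\theta$.

The functions $F_{\nu_n^\theta}$ are $1$-Lipschitz, so they converge pointwise to $F_{\nu^\theta}$. By convexity their derivatives converge almost everywhere, which means that $\nu_n^\theta\to\nu^\theta$ narrowly. The Cram\'er--Wold theorem gives $\nu_n\to\nu$ narrowly. The values at $0$ give $\int|v_i|\dd\nu_n\to\int|v_i|\dd\nu$ for each $i$, so $\nu_n\to\nu$ in $d_1$. Constant sequences show that $d_\cA$ separates points.
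\end{proof}

We write $\AC^2$ for the $d_\cA$-absolutely continuous curves whose metric derivative $|f'|$ belongs to $L^2(0,T)$; see \cite[Section 1.1]{AGS08}.

\begin{prop}[Metric derivative]\label{prop:AC}
Assume $(H_0)$ and $(H_\infty)$.
\begin{enumerate}
\item If $(f,u)\in\CE_T$ has finite action, then $f\in\AC^2$ and $|f'|^2(t)\le\cA(f_t,u_t)$ for almost every $t$.
\item If $f\in\AC^2$ and $\int_0^T\cD(f_t)\dd t<\infty$, there is $u$ such that $(f,u)\in\CE_T$ and $|f'|^2(t)=\cA(f_t,u_t)$ for almost every $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from $d_\cA(f_s,f_t)\le\int_s^t\cA(f_r,u_r)^{1/2}\dd r$.

For (b), let $t_k=kT/n$. On $[t_k,t_{k+1}]$, join $f_{t_k}$ to $f_{t_{k+1}}$ by a solution of the continuity equation with action at most
\[
\frac nT\,d_\cA(f_{t_k},f_{t_{k+1}})^2+\frac1{n^2}\le\int_{t_k}^{t_{k+1}}|f'|^2\dd t+\frac1{n^2}.
\]
The concatenation $(f^n,u^n)$ has action at most $\int_0^T|f'|^2\dd t+1/n$, and $\sup_td_\cA(f^n_t,f_t)\le Cn^{-1/2}$. By Theorem~\ref{thm:metric}, $f^n_t\to f_t$ in $d_1$ for every $t$, and the first moments are bounded uniformly in $n$ and $t$. For $R\ge1$, hypothesis $(H_\infty)$ and the reverse Fatou lemma give
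\[
\limsup_n\fm^n(|z|\ge R)\le C\int_0^T\!\!\iint_{|z|\ge R}|z|\dd(f_t\otimes f_t)\dd t,
\]
which tends to zero as $R\to\infty$. Proposition~\ref{prop:closure} provides $u$ with $\int_0^T\cA(f_t,u_t)\dd t\le\int_0^T|f'|^2\dd t$. Together with (a), this gives equality almost everywhere.
\end{proof}

\section{Weak solutions as curves of maximal slope}\label{sec:flow}

\begin{defn}[Weak solution]\label{def:weak}
A curve $f$ with $f_0\in\cP_2^\cm$ is a \emph{weak solution} of \eqref{eq:family} on $[0,T]$ if $(f,-z)\in\CE_T$.
\end{defn}

Finite dissipation is not part of this definition, and the equation has no term on the diagonal. For $(f,u)\in\CE_T$ with $f_0\in\cP_2^\cm$, the De Giorgi functional is
\[
\cG_T(f,u)=\cE(f_T)-\cE(f_0)+\frac12\int_0^T\big(\cA(f_t,u_t)+\cD(f_t)\big)\dd t .
\]
When $d_\cA$ is an extended metric and $f$ is an absolutely continuous curve in $(\cP_2^\cm,d_\cA)$, we define $\cG_T(f)$ by the same formula with $|f'|^2(t)$ in place of $\cA(f_t,u_t)$. As in \cite{EGSS}, such a curve is a \emph{curve of maximal slope} if $\cG_T(f)=0$.

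\subsection{The chain rule and the characterisation}
The next lemma holds for every kernel. Its proof uses the truncation of \cite[Lemma 3.3]{EGSS}.

\begin{lem}[Chain rule and energy identity]\label{lem:chain}
Let $(f,u)\in\CE_T$ with $f_0\in\cP_2^\cm$.
\begin{enumerate}
\item If $\int_0^T(\cA(f_t,u_t)+\cD(f_t))\dd t<\infty$, then for all $t\in[0,T]$,
\[
\cE(f_t)-\cE(f_0)=\int_0^t\!\!\iint z\cdot u_r\dd\mu_{f_r}\dd r,
\qquad\text{and}\qquad
\cG_T(f,u)=\frac12\int|u+z|^2\dd\fm .
\]
\item If $f$ is a weak solution, then $\cE(f_t)+\int_0^t\cD(f_r)\dd r=\cE(f_0)$ for all $t\in[0,T]$.
\end{enumerate}
In particular, $\cG_T(f,u)\ge0$, with equality if and only if $u=-z$ holds $\fm$-almost everywhere.
\end{lem}

\begin{proof}
Let $\varphi_R(v)=|v|^2/2$ for $|v|\le R$, and $\varphi_R(v)=R|v|-R^2/2$ otherwise. This convex function belongs to $\cT$ and increases to $|v|^2/2$ as $R\to\infty$. Its gradient is the projection onto the ball of radius $R$. By (G1)--(G3),
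\[
|\tn_e\varphi_R|\le|z|,\qquad z\cdot\tn_e\varphi_R\ge0,\qquad\tn_e\varphi_R\to z\ \text{ pointwise}.
\]
In case (a), test \eqref{eq:CE} with $\varphi_R$. Monotone convergence on the left and dominated convergence on the right give the first identity. The second follows by completing the square.

For a weak solution, the same test function and Fatou's lemma give $\int_0^T\cD(f_t)\dd t\le\cE(f_0)$. Since $\cA(f,-z)=\cD(f)$, part (a) applies and proves (b). The last assertion follows, because $\cG_T(f,u)=\infty$ when the integral in (a) diverges.
\end{proof}

\begin{thm}[Weak solutions are the curves of maximal slope]\label{thm:slope}
Assume $(H_0)$ and $(H_\infty)$. Every absolutely continuous curve in $(\cP_2^\cm,d_\cA)$ satisfies
\begin{equation}\label{eq:upper}
|\cE(f_t)-\cE(f_s)|\le\int_s^t\cD(f_r)^{1/2}|f'|(r)\dd r\qquad\text{for }s\le t,
\end{equation}
so $\cD^{1/2}$ is a strong upper gradient for $\cE$. A curve is a weak solution of \eqref{eq:family} if and only if it is a curve of maximal slope.
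\end{thm}

\begin{proof}
To prove \eqref{eq:upper}, we may assume that its right-hand side is finite. After reparametrising by arc length \cite[Lemma 1.1.4]{AGS08}, the curve is defined on some interval $[0,L]$, has unit speed, and $h(r)=1+\cD(f_r)^{1/2}$ is integrable. Introduce the new time $\tau(r)=\int_0^rh^{-1}$. Its inverse is absolutely continuous, because $\tau'>0$ almost everywhere. In the new time the speed is $h$, and
\[
\int\big(|f'|^2+\cD(f)\big)\dd\tau\le2\int_0^Lh\dd r<\infty .
\]
Proposition~\ref{prop:AC}(b), Lemma~\ref{lem:chain}(a) and the Cauchy--Schwarz inequality now give \eqref{eq:upper}, whose right-hand side does not depend on the parametrisation. By Young's inequality it follows that $\cG_T(f)\ge0$.

If $f$ is a weak solution, then $f\in\AC^2$ and $\cG_T(f)\le\cG_T(f,-z)=0$, by Lemma~\ref{lem:chain} and Proposition~\ref{prop:AC}(a). Conversely, if $\cG_T(f)=0$, then $|f'|^2$ and $\cD(f)$ are integrable. Proposition~\ref{prop:AC}(b) gives $u$ with $\cG_T(f,u)=0$, and Lemma~\ref{lem:chain} shows that $u=-z$.
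\end{proof}

\subsection{Stability, existence and the quasi-elastic limit}
In this subsection the kernel may grow arbitrarily fast at infinity.

\begin{thm}[Stability]\label{thm:stab}
Let $(\sigma_n,e_n)\to(\sigma,e)$ admissibly. Let $(f^n,u^n)\in\CE^n_T$ be such that $f^n_0\to f_0$ in $(\cP_2^\cm,d_2)$ and $\sup_n\cG^n_T(f^n,u^n)<\infty$. Then there are $(f,u)\in\CE_T$ and a subsequence along which $f^n_t\to f_t$ narrowly for every $t\in[0,T]$, and
\[
\cG_T(f,u)\le\liminf_{n\to\infty}\cG^n_T(f^n,u^n).
\]
\end{thm}

\begin{proof}
We first pass to a subsequence that realises the lower limit. Since $\cE\ge0$, the integrals $\int_0^T(\cA_n+\cD_n)\dd t$ are bounded. Lemma~\ref{lem:chain}(a) then bounds $\cE(f^n_t)$ uniformly in $n$ and $t$, so the measures $f^n_t$ are tight. We also have
\begin{equation}\label{eq:tail}
\fm^n(|z|\ge R)\le C/R^2 .
\end{equation}
Let $\varphi(v)=\phi(\theta\cdot v)$ with $\phi\in C_c^\infty(\R)$, and put $K_R=\sup_n\max_{[1,R]}\sigma_n<\infty$. By \eqref{eq:Fbound}, \eqref{eq:tail} and Proposition~\ref{prop:key}(a),
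\[
\Big|\int\varphi\dd(f^n_t-f^n_s)\Big|\le\frac C\lambda+C\Big((\lambda+K_R)|t-s|+\frac1{R^2}\Big)^{1/2}
\qquad\text{for all }\lambda,R\ge1 .
\]
The functions $t\mapsto\int\varphi\dd f^n_t$ are therefore equicontinuous. Countably many such $\varphi$ determine a probability measure. The Arzel\`a--Ascoli theorem and tightness thus give a subsequence with $f^n_t\to f_t$ narrowly for every $t$.

Cutting off to the strips $\{1/R\le|z|\le R\}$ and letting $R\to\infty$ shows that $\cD(f_t)\le\liminf_n\cD_n(f^n_t)$. By Fatou's lemma,
\[
\int_0^T\cD(f_t)\dd t\le\liminf_n\int_0^T\cD_n(f^n_t)\dd t<\infty .
\]
Proposition~\ref{prop:closure} now provides $u$, together with the lower bound for the action. Finally, $\cE(f_T)\le\liminf_n\cE(f^n_T)$ and $\cE(f^n_0)\to\cE(f_0)$.
\end{proof}

If the kernels also satisfy $(H_\infty)$, Proposition~\ref{prop:AC} turns this into the same statement for the metric functionals $\cG^n_T(f^n)$ and $\cG_T(f)$.

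\begin{cor}[Convergence without defect]\label{cor:limit}
Let $(\sigma_n,e_n)\to(\sigma,e)$ admissibly, and let $f^n$ be weak solutions for $(\sigma_n,e_n)$ with $f^n_0\to f_0$ in $d_2$. Along a subsequence, $f^n_t\to f_t$ in $d_2$ for every $t\in[0,T]$, where $f$ is a weak solution for $(\sigma,e)$. Along this subsequence,
\begin{equation}\label{eq:nodefect}
\lim_{\eta\to0}\limsup_{n\to\infty}\int_0^T\!\!\iint_{|z|\le\eta}|z|^2\sigma_n(|z|)\dd(f^n_t\otimes f^n_t)\dd t=0 .
\end{equation}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:chain}, $\cG^n_T(f^n,-z)=0$. Theorem~\ref{thm:stab} gives a limit with $\cG_T(f,u)=0$, so $f$ is a weak solution. The energy identities yield
\[
\cE(f^n_t)+\int_0^t\cD_n(f^n_r)\dd r=\cE(f^n_0)\longrightarrow\cE(f_0)=\cE(f_t)+\int_0^t\cD(f_r)\dd r .
\]
Both terms on the left are lower semicontinuous, so each of them converges. Convergence of the energy gives convergence in $d_2$. The part of the dissipation coming from the open set $\{|z|>\eta\}$ is also lower semicontinuous. Hence the upper limit in \eqref{eq:nodefect} is at most $\int_{|z|\le\eta}|z|^2\dd\fm$, which tends to zero with $\eta$.
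\end{proof}

The choice $\sigma_n=\sigma$, $e_n\to1$ is the quasi-elastic limit. The choice $e_n=1$, $\sigma_n\to\sigma$ covers regularisations of the potential. For $\sigma(r)=r^{-2}$, statement \eqref{eq:nodefect} says that no part of $f^n_t\otimes f^n_t\dd t$ moves onto the diagonal, when weighted by $|z|^2\sigma_n(|z|)$. This is the concentration that the defect measure of \cite{Pou02} allows for.

\begin{thm}[Existence]\label{thm:exist}
Assume $(H_0)$. For every $f_0\in\cP_2^\cm$, equation \eqref{eq:family} has a weak solution on $[0,\infty)$ starting from $f_0$.
\end{thm}

\begin{proof}
Set $\sigma_n(r)=\min\{\sigma(r),n/(1+r)\}$ and $e_n=\min\{e,1-1/n\}$. Then $(\sigma_n,e_n)\to(\sigma,e)$ admissibly. Put $q=\sigma_n(|z|)/n\in[0,1]$, with $q=0$ on the diagonal. For probability measures $f$ and $g$, define the probability measure $Q(f,g)$ by
\[
\int\varphi\dd Q(f,g)=\int_{\R^{2d}}\big[q\,\varphi(v_*')+(1-q)\,\varphi(v)\big]\dd f(v)\dd g(v_*),
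\]
where $v_*'$ is computed with $e_n$. By symmetry, \eqref{eq:boltz} for $(\sigma_n,e_n)$ is the equation $\partial_tf=\Lambda(Q(f,f)-f)$ with $\Lambda=8n/(1-e_n^2)$. It is solved by the Wild sum \cite{Wil51}
\[
f^n_t=\exp(-\Lambda t)\sum_{k\ge1}\big(1-\exp(-\Lambda t)\big)^{k-1}Q_k,\qquad Q_1=f_0,\quad Q_k=\frac1{k-1}\sum_{j=1}^{k-1}Q(Q_j,Q_{k-j}),
\]
which converges in total variation. Condition \eqref{eq:int} holds for $u=-z$ because $r\sigma_n(r)\le n$. Thus $f^n$ is a weak solution, and Corollary~\ref{cor:limit} gives a weak solution for $(\sigma,e)$ on $[0,1]$. Its energy does not increase, so the construction can be repeated on $[1,2]$, and so on.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

In this section $e=1$ and $I=[0,1]$. We regard Borel maps on $I$ as random variables for the Lebesgue measure.

\subsection{Vanishing of the collision cost}
Weak Riemannian metrics in infinite dimensions can have vanishing geodesic distance \cite{MM05}. Here this happens for two different reasons. If the kernel is too singular, mass spread along a curve transmits momentum at no cost. If the kernel grows too fast, a small and distant mass does the same.

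\begin{lem}[Lagrangian curves]\label{lem:lagr}
Let $X,w:I\to\R^d$ be bounded and Borel, with $\int_IX=0$. Suppose that $j\in L^1(I^2;\R^d)$ satisfies
\begin{equation}\label{eq:rep}
\int_I\zeta\cdot w\dd a=\int_{I^2}\big(\zeta(b)-\zeta(a)\big)\cdot j(a,b)\dd a\dd b
\end{equation}
for all bounded Borel $\zeta:I\to\R^d$. Then, with $Z_s=X+sw$,
\[
d_\cA(\law Z_0,\law Z_S)\le\int_0^S\Big(\int_{\{Z_s(a)\ne Z_s(b)\}}\frac{|j(a,b)|^2}{\sigma(|Z_s(b)-Z_s(a)|)}\dd a\dd b\Big)^{1/2}\dd s .
\]
\end{lem}

\begin{proof}
Let $f_s=\law Z_s$. Let $\bar j_s(v,v_*)$ be a Borel version of the conditional expectation of $j$ given $(s,Z_s(a),Z_s(b))=(s,v,v_*)$, and put $u_s=\bar j_s/\sigma(|z|)$ on $\Rdiag$. Since $j\in L^1$, condition \eqref{eq:int} holds. Taking $\zeta=\nabla\varphi(Z_s)$ in \eqref{eq:rep} gives \eqref{eq:CE}, because pairs with $Z_s(a)=Z_s(b)$ contribute nothing. Jensen's inequality bounds $\cA(f_s,u_s)$ by the inner integral.
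\end{proof}

\begin{thm}[Vanishing distance]\label{thm:vanish}
Let $\nu_0,\nu_1\in\cP_1^\cm$ have compact support. Then $d_\cA(\nu_0,\nu_1)=0$ in each of the following cases.
\begin{enumerate}
\item The kernel is non-increasing on some interval $(0,r_0]$, and $\int_0^{r_0}r^2\sigma(r)\dd r=\infty$.
\item We have $\sigma(r)/r\to\infty$ as $r\to\infty$, and $\nu_0,\nu_1\ne\delta_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let both measures be supported in the closed ball of radius $\rho$, and let $X_0,X_1:I\to\R^d$ take values in this ball and have laws $\nu_0,\nu_1$.

\smallskip\noindent\emph{Case \textup{(a)}.}
For every bounded $w$ of zero mean, \eqref{eq:rep} holds with $j(a,b)=\frac12(w(b)-w(a))$. Mollifying the periodic extension of $X_i$ gives Lipschitz maps $Y_i$ of zero mean, with values in the same ball and arbitrarily close to $X_i$ in $L^2$. Since $\inf_{(0,2\rho]}\sigma>0$, Lemma~\ref{lem:lagr} gives $d_\cA(\nu_i,\law Y_i)\le C\|X_i-Y_i\|_{L^2}$, with $C$ depending only on $\sigma$ and $\rho$. It therefore suffices to treat the laws of two $L$-Lipschitz maps $Y_0$ and $Y_1$.

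We use a chaining argument of the kind found in \cite{Bre02}. For bounded $\zeta$ and integers $k\ge1$, let
\[
V_k(\zeta)=\int_{\{|b-a|\le1/k\}}|\zeta(b)-\zeta(a)|^2\dd a\dd b,\qquad
P(h)=\int_0^{1-h}|\zeta(a+h)-\zeta(a)|^2\dd a .
\]
Dividing a step of length $h$ into $k$ equal steps gives $P(h)\le k^2P(h/k)$. Integrating over $h\in(0,1)$, we obtain $V_1(\zeta)\le k^3V_k(\zeta)$.

Choose $i_0\ge0$ with $L2^{-i_0}\le r_0$. Put $s_i=\sigma(L2^{-i})$ for $i\ge i_0$ and $s_{i_0-1}=0$. This sequence is non-decreasing. The bounded function
\[
\kappa_n(r)=\sum_{i=i_0}^n(s_i-s_{i-1})\one_{\{r\le2^{-i}\}}
\]
vanishes for $r>2^{-i_0}$ and is at most $\sigma(Lr)$ for $0<r\le2^{-i_0}$. Moreover,
\[
\|\zeta\|_n^2:=\int_{I^2}|\zeta(b)-\zeta(a)|^2\kappa_n(|b-a|)\dd a\dd b\ge K_nV_1(\zeta),
\]
where
\[
K_n=\sum_{i=i_0}^n(s_i-s_{i-1})8^{-i}\ge\frac78\sum_{i=i_0}^ns_i8^{-i}.
\]
The divergence of $\int_0^{r_0}r^2\sigma\dd r$ implies $K_n\to\infty$. For $w=Y_1-Y_0$, which has zero mean,
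\[
\Big|\int_I\zeta\cdot w\dd a\Big|\le\frac12V_1(w)^{1/2}V_1(\zeta)^{1/2}\le CK_n^{-1/2}\|\zeta\|_n .
\]
By the Hahn--Banach and Riesz theorems in $L^2(I^2,\kappa_n\dd a\dd b)$, there is $\psi$ with $\int_{I^2}|\psi|^2\kappa_n\le C/K_n$ such that \eqref{eq:rep} holds for $j=\psi\kappa_n$. Each map $Z_s=Y_0+sw$, $0\le s\le1$, is $L$-Lipschitz. Hence $\sigma(|Z_s(b)-Z_s(a)|)\ge\kappa_n(|b-a|)$ whenever $Z_s(a)\ne Z_s(b)$. Lemma~\ref{lem:lagr} gives $d_\cA(\law Y_0,\law Y_1)^2\le C/K_n\to0$.

\smallskip\noindent\emph{Case \textup{(b)}.}
Put $\underline\sigma(r)=\inf_{r'\ge r}\sigma(r')$. Then $\underline\sigma>0$ and $\underline\sigma(r)/r\to\infty$. Choose a unit vector $\theta$ such that neither $\nu_0^\theta$ nor $\nu_1^\theta$ is $\delta_0$. Both measures are centred. For a small $c>0$, we can therefore choose the maps $X_i$ so that
\[
\theta\cdot X_i\ge c\ \text{ on }[0,c],\qquad\theta\cdot X_i\le0\ \text{ on }B:=[1-c,1].
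\]
For $0<\eps<c$, let $E=[0,\eps]$ and $w=\theta(\one_E-\frac\eps c\one_B)$. Then \eqref{eq:rep} holds with $j=\frac\theta c\one_{B\times E}$. Along $X_i+sw$, the pairs in $B\times E$ are at distance at least $c+s$. With $Y_i=X_i+w/\eps$, Lemma~\ref{lem:lagr} gives
\[
d_\cA(\nu_i,\law Y_i)\le\sqrt{\frac\eps c}\int_0^{1/\eps}\frac{\mathrm ds}{\underline\sigma(c+s)^{1/2}}\longrightarrow0\qquad\text{as }\eps\to0 .
\]
It remains to join $Y_0$ to $Y_1$. The difference $\tilde w=Y_1-Y_0=X_1-X_0$ has zero mean and is bounded by $2\rho$. Computing the two marginals shows that \eqref{eq:rep} holds for $\tilde w$ with
\[
\tilde j(a,b)=\one_{(I\setminus E)\times E}(a,b)\Big(\frac{\tilde w(b)}{1-\eps}-\frac{\tilde w(a)}\eps-\frac1{\eps(1-\eps)}\int_E\tilde w\Big).
\]
Here $|\tilde j|\le C/\eps$, so $\int_{I^2}|\tilde j|^2\le C/\eps$. Along $Y_0+s\tilde w$, $0\le s\le1$, the pairs in $(I\setminus E)\times E$ are at distance at least $1/\eps-2\rho$. Therefore
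\[
d_\cA(\law Y_0,\law Y_1)^2\le\frac{C}{\eps\,\underline\sigma(1/\eps-2\rho)}\longrightarrow0 .
\]
The triangle inequality completes the proof.
\end{proof}

\begin{rem}[The endpoint $\gamma=1$]
Let $\sigma(r)=r$ and $\nu_0\ne\nu_1$. The last curves in the proof above have bounded action and bounded first moments. Their fluxes are carried by $\{|z|\ge1/\eps-2\rho\}$ and tend vaguely to zero, while the curves converge to a non-constant limit. Hence the compactness statement \cite[Proposition 2.14]{EGSS}, as formulated in the arXiv version, needs a tail condition such as (iii) in Proposition~\ref{prop:closure}. We have not used that statement.
\end{rem}

\subsection{Instantaneous collapse}

\begin{prop}[Failure of stability]\label{prop:collapse}
Let $\sigma(r)=r^\gamma$ with $\gamma\le-3$. There are weak solutions $f^N$ of \eqref{eq:agg} and times $t_N\to0$ such that $f^N_0\to f_0\ne\delta_0$ in $d_2$, while $f^N_t=\delta_0$ for all $t\ge t_N$. In particular, no subsequence converges to a weak solution with datum $f_0$.
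\end{prop}

\begin{proof}
Put $p=-\gamma-2\ge1$ and $\Lambda_N=N^{p-1}\sum_{k=1}^Nk^{-p}$, so that $\Lambda_N\to\infty$. For $N\ge2$, let $x_1<\dots<x_N$ minimise the coercive and lower semicontinuous function
\[
\frac1{pN^2}\sum_{i\ne j}|x_i-x_j|^{-p}+\frac{\Lambda_N}{2N}\sum_ix_i^2
\]
on $\R^N$. The Euler--Lagrange equations are
\begin{equation}\label{eq:EL}
\frac2N\sum_{j\ne i}|x_i-x_j|^\gamma(x_i-x_j)=\Lambda_Nx_i .
\end{equation}
Summing them gives $\sum_ix_i=0$. Fix a unit vector $\theta$ and set
\[
f^N_t=\frac1N\sum_i\delta_{a(t)x_i\theta},\qquad a(t)=\big(1-|\gamma|\Lambda_Nt\big)_+^{1/|\gamma|}.
\]
Before the time $t_N=1/(|\gamma|\Lambda_N)$ we have $a'=-\Lambda_Na^{\gamma+1}$. By \eqref{eq:EL}, the curve solves \eqref{eq:family} on $[0,t_N)$, and its total dissipation is $\cE(f^N_0)<\infty$. It is therefore a weak solution for all times, equal to $\delta_0$ from $t_N$ on.

We next bound the support. Minimality in the variable $x_i$ gives, for every $x\in\R$,
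\[
\frac{\Lambda_N}2x_i^2\le\frac{\Lambda_N}2x^2+\frac2{pN}\sum_{j\ne i}|x-x_j|^{-p}.
\]
Average this over the points $x\in[-1,1]$ at distance at least $1/(2N)$ from all $x_j$. They form a set of measure at least one, on which each $|x-x_j|^{-p}$ has integral at most $2\int_{1/(2N)}^2r^{-p}\dd r\le C\Lambda_N$. Hence $|x_i|\le R$ for a constant $R$ independent of $N$.

It follows that $\sum_i(x_{i+k}-x_i)\le2Rk$. For $k\le N/2$, Jensen's inequality then gives $\sum_i(x_{i+k}-x_i)^{-p}\ge cN^{p+1}k^{-p}$. Summing over $k$ yields $\cD(f^N_0)\ge c\Lambda_N$. On the other hand, multiplying \eqref{eq:EL} by $x_i/N$ and summing gives $\cD(f^N_0)=2\Lambda_N\cE(f^N_0)$. The energies $\cE(f^N_0)$ are thus bounded away from zero, and a subsequence of $f^N_0$ converges in $d_2$ to some $f_0\ne\delta_0$. The pointwise limit of $f^N$ is discontinuous at $t=0$, so it is not a weak solution.
\end{proof}

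\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorems~\ref{thm:metric}, \ref{thm:slope} and~\ref{thm:vanish}. Part (b) follows from Theorem~\ref{thm:exist}, Corollary~\ref{cor:limit} and Proposition~\ref{prop:collapse}. The results of Sections~\ref{sec:metric} and~\ref{sec:flow} hold for all $e\in[0,1]$, and Corollary~\ref{cor:limit} allows $e_n\to1$. This proves (c).
\end{proof}

\end{document}
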